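\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pt}{\partial_t}
\newcommand{\na}{\nabla}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Euler--Korteweg equations with vorticity]{A short proof of large time existence for the Euler--Korteweg equations with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C.~Sun: near a constant state, the three-dimensional Euler--Korteweg system has a solution for a time inversely proportional to the $H^s$ norm, $5/2<s\leq 3$, of the rotational part of the initial velocity. A suitable function of the density solves a plate equation built from one symmetric operator, while the vorticity is transported. Two integer-order energy estimates and linear interpolation then replace the gauge functions and fractional commutator estimates of the original proof. We also obtain a uniform bound on the high Sobolev norm in place of an exponentially growing one.
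\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ and the velocity $u$ of an inviscid capillary fluid in $\mathbb{R}^3$ obey the Euler--Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{aligned}
&\pt\rho+\dv(\rho u)=0,\\
&\rho(\pt u+u\cdot\na u)+\na P(\rho)=\rho\na\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\na\rho|^2\Big),\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}
\right.
\end{equation}
We work near a constant state $(\bar\rho,0)$ with $\bar\rho>0$. The pressure $P$ is smooth with $P'(\bar\rho)>0$, which covers the $\gamma$-law, and $K$ is the capillarity coefficient. The system models liquid--vapour mixtures and, when $K$ is proportional to $1/\rho$, quantum fluids.

Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved local well-posedness in $\cH^r:=H^{r+1}\times H^r$ for $r>5/2$, and Benzoni-Gavage and Chiron \cite{BC} obtained uniform estimates in long wave regimes. Small, localized, irrotational data give global decaying solutions, by a theorem of Audiard and Haspot \cite{AH}; see \cite{KTY} for recent lifespan bounds in the irrotational class. With vorticity, Audiard \cite{A} bounded the lifespan from below by the inverse of a weighted norm of the rotational part of $u_0$. Sun \cite{S} replaced this norm by an unweighted one of low regularity, and it is his theorem that we reprove.

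Let $\cP$ be the Leray projector onto divergence-free fields, and $\cP^\perp=\mathrm{Id}-\cP$.

\begin{theorem}\label{main}
Let $5/2<s\leq3$, and let $K$ be smooth and positive on $[\bar\rho/2,3\bar\rho/2]$. There are constants $\delta_1,\epsilon_1,c,C>0$ and an integer $N$ with the following property. Assume that $\|\cP u_0\|_{H^s}<\epsilon\leq\epsilon_1$ and
\begin{equation}\label{data}
\begin{aligned}
\|(\rho_0-\bar\rho,\cP^\perp u_0)\|_{\cH^N}&+\|x(\rho_0-\bar\rho,\cP^\perp u_0)\|_{L^2}\\
&+\|u_0\|_{W^{6,1}}+\|\rho_0-\bar\rho\|_{W^{7,1}}\leq\delta_1 .
\end{aligned}
\end{equation}
Then \eqref{EK} has a unique solution with
\[
(\rho-\bar\rho,u)\in C([0,T_\epsilon],\cH^s),\qquad T_\epsilon=c/\epsilon .
\]
If moreover $\cP u_0\in H^N$, then $(\rho-\bar\rho,u)\in C([0,T_\epsilon],\cH^N)$ and
\begin{equation}\label{high}
\|(\rho-\bar\rho,u)(t)\|_{\cH^N}\leq C\|(\rho_0-\bar\rho,u_0)\|_{\cH^N},\qquad 0\leq t\leq T_\epsilon .
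\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{S}, except that there the right side of \eqref{high} carries a factor growing exponentially in $t$.

We keep Sun's strategy, which goes back to his work with Rousset \cite{RS}: the solution is compared with the global irrotational solution issued from $(\rho_0,\cP^\perp u_0)$. We also take as known the same two results, the local theory of \cite{BDD} and the irrotational theorem of \cite{AH}. The task is then to estimate the difference of the two solutions in $\cH^s$ without losing derivatives. In \cite{S} this is done by the method of \cite{BDD}. A gauge function cancels the worst terms in the potential part, and a second gauge, placed inside $\cP$, cancels a term left over by the first. Finding these terms takes second-order expansions of fractional commutators, together with commutator estimates for $\cP$. The integer-order estimates of \cite{A}, and the more recent ones of Audiard and Vassenet \cite{AV}, also use two gauges.

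We change unknowns instead. Normalize $\bar\rho=K(\bar\rho)=P'(\bar\rho)=1$ and set
\begin{equation}\label{def}
\ell=\int_1^\rho\sqrt{K(r)}\,\diff r,\qquad a=\sqrt{\rho K(\rho)},\qquad A=-a\Delta,\qquad\omega=\curl u .
\end{equation}
Up to quadratic terms that lose no derivative, \eqref{EK} implies
\begin{equation}\label{plate}
\pt^2\ell+2u\cdot\na\pt\ell+A(1+A)\ell=0,\qquad \pt\omega+u\cdot\na\omega=0 .
\end{equation}
For given $a$ and $u$ these two equations are decoupled. The operator $A$ is symmetric for the measure $\diff x/a$ and commutes with its own powers, so it provides an energy of every integer order. The first gauge is implicit in these powers, and the second is not needed. We must estimate $(1+A)\ell$, $\pt\ell$ and $\omega$ in $H^{s-1}$. Since $1<s-1\leq2$, it is enough to interpolate between the linear estimates of orders one and two.

For quantum fluids $a$ is constant, and the first equation in \eqref{plate} is the fourth-order wave equation for $\sqrt\rho$ used by J\"ungel and Li \cite{JL} and by Li and Marcati \cite{LM}; see \cite{LZZ} for its use with the vorticity equation. What we observe is that \eqref{def} preserves this structure for every $K$. Energies built from powers of the principal operator are a familiar device, used in paradifferential form for the irrotational system in \cite{BMM}. The paper \cite{S} also treats the two-fluid Euler--Maxwell system, by a direct energy estimate with no loss of derivatives. We do not revisit that result.

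\medskip
\noindent\textbf{Organisation of the paper.} Section 2 contains the proof of Theorem \ref{main}. The textbook facts that it uses are listed in the appendix.

\section{Proof of Theorem \ref{main}}

By a choice of the units of density, length and time, we assume that $\bar\rho=K(1)=P'(1)=1$. We first state the two known results. The local theory is used only qualitatively.

\begin{theorem}[\cite{BDD}; see also {\cite[Theorem 1.1]{A}}]\label{local}
Let $r>5/2$ and $(\rho_0-1,u_0)\in\cH^r$, with $\|\rho_0-1\|_{L^\infty}<1/4$. Then \eqref{EK} has a unique local solution, with $(\rho-1,u)$ continuous in time with values in $\cH^r$. Such a solution on a bounded interval $[0,T)$ extends beyond $T$ if $|\rho-1|\leq1/4$ and $\int_0^T\|(\Delta\rho,\na u)\|_{L^\infty}\diff t<\infty$.
\end{theorem}

In particular, while $|\rho-1|\leq 1/4$, a solution keeps the Sobolev regularity of its data. We call it \emph{smooth} if $(\rho-1,u)$ lies in every $\cH^r$.

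The next statement is \cite[Theorem 2.2]{AH} together with the bounds obtained in its proof, in the form recorded in \cite[Theorem 2.1]{S}.

\begin{theorem}[\cite{AH}]\label{irrot}
There are $N\geq6$ and $\alpha>1$ such that, if \eqref{data} holds with $\delta_1$ small enough, the solution $(\tilde\rho,\tilde u)$ of \eqref{EK} with data $(\rho_0,\cP^\perp u_0)$ is global, and
\[
\|(\tilde\rho-1,\tilde u)(t)\|_{\cH^N}+(1+t)^\alpha\|(\tilde\rho-1,\tilde u)(t)\|_{W^{6,\infty}}\lesssim\delta_1,\qquad t\geq0 .
\]
\end{theorem}

With the notation \eqref{def}, put
\[
U=(\ell,u),\qquad Z=(\ell,\na\ell,\na^2\ell,u,\na u),\qquad \sigma=s-1\in(3/2,2].
\]
A tilde marks the same quantities for $(\tilde\rho,\tilde u)$. The norm $\|Z\|_{L^\infty}$ will always be small. Thus $\rho$ and $a$ are smooth functions of $\ell$ with values close to $1$, and by \eqref{comp}
\[
\|Z\|_{H^{r-1}}\approx\|U\|_{\cH^r}\approx\|(\rho-1,u)\|_{\cH^r},\qquad r\geq1 .
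\]
Implicit constants depend only on $K$, $P$ and the Sobolev indices. The first part of Theorem \ref{main} will follow from an a priori estimate.

\begin{theorem}\label{apriori}
There are $\eta>0$ and $C_0\geq1$ such that the following holds. Consider a smooth solution on $[0,T]$, and let $X(t)=\|(U-\tilde U)(t)\|_{\cH^s}$. If
\begin{equation}\label{boot}
\delta_1+(1+T)\sup_{[0,T]}X\leq\eta,
\end{equation}
then $\sup_{[0,T]}X\leq C_0X(0)$.
\end{theorem}

We begin by deriving \eqref{plate}, as a system of first order in time. The letter $Q$ denotes any expression $Q(Z)$, where $Q$ is a smooth function near the origin, determined by $K$ and $P$, with $Q(0)=0$ and $Q'(0)=0$. For $V=(V_1,V_2,V_3)$ with values in $\mathbb{R}\times\mathbb{R}\times\mathbb{R}^3$, define $\cL=\cT+\cJ$ by
\begin{gather*}
\cT V=(\cT_0V_1,\ \cT_2V_2,\ \cT_1V_3),\qquad \cT_b=\pt+b\,u\cdot\na,\\
\cJ V=\big(-(1+A)V_2,\ AV_1,\ 0\big).
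\end{gather*}
The new unknown and its linear part are
\[
W=\big((1+A)\ell,\ \pt\ell,\ \omega\big),\qquad \Gamma U=\big((1-\Delta)\ell,\ -\dv u,\ \curl u\big).
\]

\begin{lemma}\label{equations}
Every solution of \eqref{EK} with $U\in C([0,T],\cH^6)$ satisfies
\begin{gather}
\pt\ell+\dv u=Q,\qquad \pt u+\na(1-\Delta)\ell=Q+\na Q,\label{low}\\
W=\Gamma U+Q,\qquad \cL W=Q.\label{top}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\pt\ell=-\sqrt K(\rho\dv u+u\cdot\na\rho),\qquad K\Delta\rho+\tfrac12K'|\na\rho|^2=\sqrt K\Delta\ell .
\]
This gives \eqref{low} and $W=\Gamma U+Q$. The first component of $\cL W$ is $-(\pt a)\Delta\ell=Q$. The third is $\omega\cdot\na u-\omega\dv u=Q$, because $\pt u+u\cdot\na u$ is a gradient.

For the second component, take the divergence of the equation for $\rho u$. Since $\pt^2\ell=\sqrt K\pt^2\rho+Q$, we get
\begin{equation}\label{second}
\pt^2\ell=\sqrt K\,\partial_i\partial_j(\rho u_iu_j)+\sqrt K\Delta P(\rho)-\sqrt K\dv\big(\rho\na(\sqrt K\Delta\ell)\big)+Q .
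\end{equation}
By the Leibniz rule, the first term on the right is
\[
2\sqrt K\rho\,u\cdot\na\dv u+Q=-2u\cdot\na\pt\ell+Q,
\]
and the second is $-A\ell+Q$. For the third we use the identity
\[
\dv(\rho\na f)=\sqrt\rho\,\Delta(\sqrt\rho f)-\sqrt\rho\,(\Delta\sqrt\rho)f
\]
with $f=\sqrt K\Delta\ell$. It gives
\[
\sqrt K\dv\big(\rho\na(\sqrt K\Delta\ell)\big)=a\Delta(a\Delta\ell)+Q=A^2\ell+Q .
\]
So \eqref{second} reads $\cT_2\pt\ell+A(1+A)\ell=Q$, as required.
\end{proof}

Next we define the energies. The operator $A$ is symmetric for the scalar product $\langle f,g\rangle=\int f\cdot g\,a^{-1}\diff x$. With
\[
D_{2j}=A^j,\qquad D_{2j+1}=\sqrt a\,\na A^j,
\]
we have $\langle D_kf,D_kg\rangle=\langle A^kf,g\rangle$. For $k\geq1$ let
\[
E_k(V,V')=\langle D_kV,D_kV'\rangle+\langle D_{k-1}V_2,D_{k-1}V_2'\rangle,\qquad E_k(V)=E_k(V,V).
\]

\begin{lemma}\label{energy}
Let the coefficients of $\cL$ come from a smooth solution. If $V\in L^2_tH^{k+2}\cap H^1_tH^k$ solves $(\cL+\nu A)V=F$ with $\nu\geq0$, then, uniformly in $\nu$,
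\[
\frac{\diff}{\diff t}E_k(V)\lesssim\|Z\|_{L^\infty}E_k(V)+\big(E_k(F)^{1/2}+R_k(V)\big)E_k(V)^{1/2},
\]
where $R_k(V)=\|[\cT,D_k]V\|_{L^2}+\|[\cT_2,D_{k-1}]V_2\|_{L^2}$.
\end{lemma}

\begin{proof}
An integration by parts gives
\[
\frac{\diff}{\diff t}\langle g,g\rangle=2\langle g,\cT_bg\rangle+\int\big(\pt(a^{-1})+b\dv(a^{-1}u)\big)|g|^2\diff x,
\]
and the coefficient of $|g|^2$ is $O(|Z|)$. Apply this to the components of $D_kV$ and to $D_{k-1}V_2$, and commute $\cT_b$ with $D_k$ and $D_{k-1}$. Up to terms allowed in the statement, the derivative of $E_k(V)$ is
\[
2E_k(V,\cT V)=2E_k(V,F-\cJ V-\nu AV).
\]
Now $E_k(V,AV)=E_{k+1}(V)\geq0$. Finally, by the symmetry of $A$,
\[
E_k(V,\cJ V)=-\langle A^k(1+A)V_1,V_2\rangle+\langle(A^k+A^{k-1})AV_1,V_2\rangle=0
\]
for $V\in H^\infty$, so that $E_k(V,\cJ V)=0$ on $H^{k+2}$ by density.
\end{proof}

We measure $W$ in the space $Y^r$, $r\geq1$, defined as the completion of $H^\infty$ for the norm
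\[
\|V\|_{Y^r}^2=\|\na V\|_{H^{r-1}}^2+\|V_2\|_{H^{r-1}}^2\lesssim\|V\|_{H^r}^2 .
\]
On the Fourier side it is a product of weighted $L^2$ spaces. Plancherel's theorem gives, for any pair $U=(\ell,u)$,
\begin{equation}\label{elliptic}
\|U\|_{\cH^{r+1}}\approx\|U\|_{\cH^0}+\|\Gamma U\|_{Y^r}.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{apriori}.}
Let $m(t)=X(t)+\|\tilde Z(t)\|_{W^{4,\infty}}$. By \eqref{boot} and Theorem \ref{irrot},
\begin{equation}\label{m}
\|Z\|_{L^\infty}\lesssim m,\qquad \sup_{[0,T]}\big(m+\|(Z,\tilde Z)\|_{H^\sigma}\big)+\int_0^Tm\,\diff t\lesssim\eta .
\end{equation}

\emph{Step 1: a linear estimate.} We claim that every $V\in L^2_tH^4\cap H^1_tH^2$ satisfies, for $1\leq r\leq2$, $\nu\geq0$ and $t\leq T$,
\begin{equation}\label{linear}
\|V(t)\|_{Y^r}\lesssim\|V(0)\|_{Y^r}+\int_0^t\|(\cL+\nu A)V\|_{Y^r}\diff\tau,
\end{equation}
with a constant independent of $\nu$ and $T$.

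The first two energies are
\[
E_1(V)=\int\big(|\na V|^2+a^{-1}V_2^2\big)\diff x,\qquad E_2(V)=\int\big(a|\Delta V|^2+|\na V_2|^2\big)\diff x .
\]
Hence $E_1(V)\approx\|V\|_{Y^1}^2$ and $E_1(V)+E_2(V)\approx\|V\|_{Y^2}^2$. The commutators are $[\cT_b,D_0]=0$ and
\begin{align*}
[\cT_b,D_1]f&=(\cT_b\sqrt a)\na f-b\sqrt a\,\partial_jf\,\na u_j,\\
[\cT_b,D_2]f&=-(\cT_ba)\Delta f+ba\,(2\partial_iu_j\,\partial_i\partial_jf+\Delta u\cdot\na f).
\end{align*}
All their coefficients are $O(|Z|)$, except $\Delta u$. For that term, the embeddings $H^{s-2}\subset L^3$ and $H^1\subset L^6$ give
\[
\|\Delta u\cdot\na f\|_{L^2}\leq\|\Delta(u-\tilde u)\|_{L^3}\|\na f\|_{L^6}+\|\Delta\tilde u\|_{L^\infty}\|\na f\|_{L^2}\lesssim m\|\na f\|_{H^1}.
\]
Thus $R_k(V)\lesssim m\|V\|_{Y^k}$ for $k=1,2$. Lemma \ref{energy}, Gr\"onwall's inequality and \eqref{m} prove \eqref{linear} for $r=1$ and $r=2$.

To interpolate we need a solution operator, and this is the only role of $\nu$. Fix $\nu>0$ and write $\cL+\nu A=\pt+B(t)$. The operator $B$ has smooth bounded coefficients, and its second-order part is $-a(\nu\,\mathrm{Id}+J)\Delta$ with $J$ a constant skew-symmetric matrix. One integration by parts therefore gives
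\[
(BV,V)_{H^3}\geq\tfrac\nu2\|\na V\|_{H^3}^2-M\|V\|_{H^4}\|V\|_{H^3},
\]
where $M$ depends on the smooth solution. By Young's inequality, Lemma \ref{lions} applies to the triple $H^4\subset H^3\subset H^2$. So for $V(0)\in H^3$ and $F\in L^2_tH^2$, the equation $(\cL+\nu A)V=F$ has a unique solution in $L^2_tH^4\cap H^1_tH^2$.

By the two cases already proved and by density, the linear map $(V(0),F)\mapsto V(t)$ extends to an operator
\[
Y^r\times L^1(0,t;Y^r)\longrightarrow Y^r,\qquad r=1,2,
\]
with norm bounded independently of $\nu$, $t$ and $M$. Lemma \ref{interp} gives the same bound for $1<r<2$. This proves \eqref{linear} for $\nu>0$. Letting $\nu\to0$ in \eqref{linear}, with $V$ fixed, proves it for $\nu=0$.

\smallskip
\emph{Step 2: the difference of the two solutions.} By Corollary \ref{lip},
\begin{equation}\label{Qdiff}
\|Q(Z)-Q(\tilde Z)\|_{H^\sigma}\lesssim mX,\qquad \|a-\tilde a\|_{H^\sigma}\lesssim X .
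\end{equation}
The function $V=W-\tilde W$ belongs to $C_tH^5\cap C^1_tH^3$, since $N\geq6$. By \eqref{top},
\[
\cL V=Q(Z)-Q(\tilde Z)-(\cL-\tilde\cL)\tilde W .
\]
The last term consists of components of $(a-\tilde a)\Delta\tilde W$ and $(u-\tilde u)\cdot\na\tilde W$. As $\|\tilde W\|_{W^{4,\infty}}\lesssim m$, the estimates \eqref{prod} and \eqref{Qdiff} give $\|\cL V\|_{H^\sigma}\lesssim mX$. By \eqref{top} and \eqref{Qdiff} we also have $\|V-\Gamma(U-\tilde U)\|_{H^\sigma}\lesssim mX$. Hence \eqref{linear}, with $r=\sigma$ and $\nu=0$, yields
\[
\|\Gamma(U-\tilde U)(t)\|_{Y^\sigma}\lesssim X(0)+m(t)X(t)+\int_0^tmX\,\diff\tau .
\]

The linear part of \eqref{low} conserves $\|U\|_{\cH^0}^2=\|\ell\|_{L^2}^2+\|\na\ell\|_{L^2}^2+\|u\|_{L^2}^2$. Since $\sigma\geq1$, the difference of the source terms in \eqref{low} is $O(mX)$ in $\cH^0$, by \eqref{Qdiff}. Therefore
\[
\|(U-\tilde U)(t)\|_{\cH^0}\lesssim X(0)+\int_0^tmX\,\diff\tau .
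\]
Adding these two bounds and using \eqref{elliptic} and \eqref{m}, we find
\[
\sup_{[0,T]}X\lesssim X(0)+\eta\sup_{[0,T]}X .
\]
For small $\eta$ the last term is absorbed by the left side. \qed

\medskip
\noindent\textbf{Conclusion for the first part of Theorem \ref{main}.}
Take $\delta_1\leq\eta/2$ small enough for Theorem \ref{irrot}, and $c=\epsilon_1=\eta/(8C_0)$. Let $U^j$ be the smooth solutions whose data are mollifications of $U(0)=(\ell(\rho_0),u_0)$. Since $U(0)-\tilde U(0)=(0,\cP u_0)$, the corresponding distances satisfy $X^j(0)<\epsilon$ for large $j$.

If $X^j\leq2C_0\epsilon$ on some $[0,T]\subset[0,T_\epsilon]$, then \eqref{boot} holds, and Theorem \ref{apriori} improves the bound to $X^j\leq C_0\epsilon$. By continuity, this bound holds on $[0,T_\epsilon]$ for as long as $U^j$ exists. It keeps $\|Z^j\|_{L^\infty}$ small, so $U^j$ exists on all of $[0,T_\epsilon]$ by Theorem \ref{local}.

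The sequence $U^j$ is bounded in $L^\infty_t\cH^s$, and $\pt U^j$ is bounded in $L^\infty_t\cH^{s-2}$ by \eqref{low}. Fix $5/2<r<s$. By Ascoli's theorem, a subsequence converges in $C([0,T_\epsilon],\cH^r_{\mathrm{loc}})$ to a solution $U$ with the prescribed data. It obeys the same two bounds, so it belongs to $C([0,T_\epsilon],\cH^r)$. By Theorem \ref{local} it is unique and belongs to $C([0,T_\epsilon],\cH^s)$. \qed

\medskip
\noindent\textbf{Proof of the second part of Theorem \ref{main}.}
If $\cP u_0\in H^N$, then $U\in C([0,T_\epsilon],\cH^N)$ by Theorem \ref{local}. By weak lower semicontinuity of the norm, it suffices to prove \eqref{high} for the smooth solutions $U^j$, which satisfy \eqref{m}. We drop the index $j$.

Call \emph{remainder} any finite sum of terms
\[
h(Z)\,\partial^{\beta_1}Z_{i_1}\cdots\partial^{\beta_p}Z_{i_p},\qquad p\geq2,\quad|\beta_1|+\dots+|\beta_p|\leq N-1,
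\]
with $h$ smooth. By \eqref{moser}, a remainder has $L^2$ norm $O(\|Z\|_{L^\infty}\|U\|_{\cH^N})$.

Let $0\leq k\leq N-1$, and write $D_k=\sum_{|\beta|\leq k}c_\beta\partial^\beta$. Each $c_\beta$ is a sum of products of derivatives of smooth functions of $\ell$, with $k-|\beta|$ derivatives in total. Hence $D_kQ$ is a remainder. So is $D_kW-D_k^0\Gamma U$, where $D_k^0$ denotes $D_k$ with $a$ replaced by $1$. For a component $f$ of $W$, the commutator
\[
[\cT_b,D_k]f=\sum_{|\beta|\leq k}\Big((\cT_bc_\beta)\,\partial^\beta f+b\,c_\beta\,[u\cdot\na,\partial^\beta]f\Big)
\]
is a remainder too. Indeed, each term has $k+1$ derivatives, one of which forms a factor $\pt\ell$, $\na\ell$ or $\na u$. These factors, like $f$, are smooth functions of $Z$ vanishing at $0$.

Now set
\[
\mathscr{E}=\|U\|_{\cH^0}^2+\sum_{k=1}^{N-1}E_k(W).
\]
We may assume that $\eta$ was chosen small in terms of $N$. Then \eqref{elliptic} and the bound on $D_kW-D_k^0\Gamma U$ show that $\mathscr{E}\approx\|U\|_{\cH^N}^2$. Differentiate the first term of $\mathscr E$ using \eqref{low}, and the others using Lemma \ref{energy} with $V=W$, $F=Q$ and $\nu=0$. All sources and commutators are remainders, so
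\[
\frac{\diff}{\diff t}\mathscr{E}\lesssim\|Z\|_{L^\infty}\mathscr{E}.
\]
(Estimates of this form are obtained with gauges in \cite{A,AV}.) Since $\int_0^{T_\epsilon}\|Z\|_{L^\infty}\diff t\lesssim\eta$ by \eqref{m}, Gr\"onwall's inequality gives \eqref{high}. \qed

\section{Appendix}

The following product and composition rules on $\mathbb{R}^3$ are classical; see \cite[Chapter 2]{BCD} and \cite[Chapter 13]{T}.

\begin{lemma}
For $3/2<\sigma\leq2$,
\begin{equation}\label{prod}
\|fg\|_{H^\sigma}\lesssim\min\big(\|f\|_{H^\sigma},\|f\|_{W^{2,\infty}}\big)\|g\|_{H^\sigma}.
\end{equation}
If $h$ is smooth near a closed ball centred at $0$, $f$ takes values in this ball and $r\geq0$, then
\begin{equation}\label{comp}
\|h(f)-h(0)\|_{H^r}\lesssim\|f\|_{H^r}.
\end{equation}
If $f=(f_i)$ and $|\beta_1|+\dots+|\beta_p|\leq n$, then
\begin{equation}\label{moser}
\|\partial^{\beta_1}f_{i_1}\cdots\partial^{\beta_p}f_{i_p}\|_{L^2}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^n}.
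\end{equation}
\end{lemma}

\begin{corollary}\label{lip}
Let $3/2<\sigma\leq2$, let $Z$ and $\tilde Z$ be small in $H^\sigma$, and put $\zeta=Z-\tilde Z$. If $h$ is smooth near $0$, then $\|h(Z)-h(\tilde Z)\|_{H^\sigma}\lesssim\|\zeta\|_{H^\sigma}$. If also $h'(0)=0$, then
\[
\|h(Z)-h(\tilde Z)\|_{H^\sigma}\lesssim\big(\|\zeta\|_{H^\sigma}+\|\tilde Z\|_{W^{2,\infty}}\big)\|\zeta\|_{H^\sigma}.
\]
\end{corollary}

\begin{proof}
With $Z_\tau=\tilde Z+\tau\zeta$, we have
\[
h(Z)-h(\tilde Z)=h'(0)\zeta+\int_0^1\!\!\int_0^1h''(\lambda Z_\tau)[\tilde Z+\tau\zeta,\zeta]\,\diff\lambda\,\diff\tau .
\]
By \eqref{prod} and \eqref{comp}, multiplication by $h''(\lambda Z_\tau)$ is uniformly bounded on $H^\sigma$. It remains to apply \eqref{prod} to $\tilde Z\otimes\zeta$ and $\zeta\otimes\zeta$.
\end{proof}

The last two statements are J.-L.~Lions' existence theorem \cite[Theorem 10.9]{B} and complex interpolation of weighted and vector-valued Lebesgue spaces \cite[Theorems 4.1.2, 5.1.2 and 5.5.3]{BL}.

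\begin{lemma}\label{lions}
Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of separable Hilbert spaces. Let $B(t):\mathsf V\to\mathsf V'$ be bounded operators, continuous in $t\in[0,T]$, such that $(B(t)v,v)\geq c\|v\|_{\mathsf V}^2-C\|v\|_{\mathsf H}^2$ for some $c,C>0$. For $v_0\in\mathsf H$ and $f\in L^2(0,T;\mathsf V')$, the problem $v'+Bv=f$, $v(0)=v_0$ has a unique solution in $L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V')$.
\end{lemma}

\begin{lemma}\label{interp}
If a linear operator maps $Y^r\times L^1(0,t;Y^r)$ to $Y^r$ with norm at most $C$ for $r=1$ and $r=2$, then it does so for $1<r<2$, with norm at most an absolute constant times $C$.
\end{lemma}

\end{document}
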